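\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\IR{\mathbb R}
\def\IQ{\mathbb Q}
\def\IZ{\mathbb Z}
\def\IF{\mathbb F}
\def\ZF{\mathbf{ZF}}
\def\ZFA{\mathbf{ZFA}}
\def\AC{\mathbf{AC}}
\def\MC{\mathbf{MC}}
\def\HB{\mathbf{HB}}
\def\KM{\mathbf{KM}}
\def\I{\mathbf{I}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Merging multiple choices]{Merging multiple choices yields the Ingleton and Krein-Milman axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morillon proved in $\ZFA$ that Multiple Choice implies the Krein-Milman axiom, and
that its refinements $\MC(p)$ imply Ingleton's ultrametric extension axiom. We derive
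both results, and the Hahn-Banach axiom, from one short lemma: in a transfinite
construction, finitely many candidates for the next step are as good as one, provided
that they can be merged. Linear forms are merged by taking their mean, and closed
extremal sets by taking their union. The resulting proof of the Krein-Milman axiom
uses neither trees, nor minimal facets, nor the Hahn-Banach axiom.
\end{abstract}

\maketitle

\section{Introduction}
All proofs below take place in $\ZFA$, set theory with atoms and without the Axiom of
Choice $\AC$ (see \cite[p.~44]{Je73}). We write $\#G$ for the number of elements of a
finite set $G$. When $p$ is a prime number or $0$, we consider the statement

\smallskip\noindent
$\MC(p)$: {\em ``For every set $Z$, there is a mapping $\Phi$ sending each nonempty
subset $A$ of $Z$ to a finite subset $\Phi(A)$ of $A$ such that
$\#\Phi(A)\notin p\IZ$.''}

\smallskip\noindent
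Thus $\MC(0)$ is the axiom of Multiple Choice $\MC$ (form~67 of \cite{Ho-Ru}), and
each $\MC(p)$ implies $\MC$. In $\ZF$ these statements are equivalent to $\AC$
(\cite[Theorem~9.1]{Je73}). With atoms they are weaker: by a theorem of Levy
(\cite{Levy62}, model $\mathcal N6$ in \cite[p.~185]{Ho-Ru}), if $\ZFA$ is consistent,
then so is $\ZFA+\neg\AC+{}$``$\MC(p)$ for every prime $p$''.

\medskip
We are concerned with three consequences of $\AC$. They are the Hahn-Banach statement
(form~52 of \cite{Ho-Ru}), Ingleton's statement (\cite{Ing52}) for a spherically
complete ultrametric valued field $\IF$, and the Krein-Milman statement (form~65).

\smallskip\noindent
$\HB$: {\em ``If $N$ is a sublinear functional on a real vector space $E$, then each
linear form $f\le N$ on a subspace of $E$ extends to a linear form $\tilde f\le N$
on $E$.''}

\smallskip\noindent
$\I_{\IF}$: {\em ``If $N$ is an ultrametric semi-norm on an $\IF$-vector space $E$,
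then each linear form $f$ on a subspace of $E$ with $|f|\le N$ extends to a linear
form $\tilde f$ on $E$ with $|\tilde f|\le N$.''}

\smallskip\noindent
$\KM$: {\em ``If $K$ is nonempty, compact and convex in a real Hausdorff locally
convex space, then some point of $K$ is extreme.''}

\medskip
Van Rooij (\cite{Rooij}) asked whether $\AC$ follows from the conjunction of all the
statements $\I_\IF$. Morillon (\cite{Mo20}) answered negatively in $\ZFA$, by showing
that $\MC(p)\Rightarrow\I_\IF$ when $\IF$ has residue characteristic $p$. In the same
paper she proved $\MC\Rightarrow\KM$, which extends Pincus's result (\cite{Pi72}) that
$\KM$ holds, along with $\HB$, in the second Fraenkel model. The implication
$\MC\Rightarrow\HB$ was known from \cite{Mo-Rado}. We give a common proof of these
three implications.

The main simplification concerns $\KM$. The proof in \cite[Section~4]{Mo20} looks for
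a minimal convex facet of $K$, which is a singleton because of $\HB$. Since $\MC$
supplies several facets at each step, these are made pairwise disjoint and organized
into a transfinite sequence of trees, whose branches must be shown to exist and then
be selected in turn. We replace the selected sets by their \emph{union}. This gives up
convexity and minimality, but neither is needed: it is enough to discard every
non-extreme point while keeping a nonempty set. The argument then has the same shape
as the extension of a linear form, so that one recursion serves for all three
statements. For $\I_\IF$ the gain is more modest. We keep Morillon's device of
averaging finitely many extensions (\cite[Proposition~4.4]{Mo-LinExt},
\cite[Theorem~1]{Mo20}), but we need neither Ostrowski's theorem nor a division of the
ultrametric fields into cases.

The other ingredients are classical. The recursion is that of the Bourbaki-Witt fixed
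point theorem, and the one-step extensions are those of Hahn-Banach and Ingleton.
Maximizing convex functions over closed extremal sets is the method of Bauer's maximum
principle (\cite{Bauer58}), and farthest points are a traditional source of extreme
points. Unions of facets also occur in \cite{Mo20}, where they are observed to be
facets and are used to find a branch in a tree. Apart from Levy's theorem, which is
used only in Corollary~\ref{cor:indep}, our proofs rely on none of the works cited.

Section~\ref{sec:prelim} contains the merging lemma. We apply it to linear forms in
Section~\ref{sec:ing}, and to extremal sets in Section~\ref{sec:km}.

\section{Preliminaries on multiple choices}\label{sec:prelim}
In the following lemma, the elements of $P$ should be seen as partial solutions of a
problem, $X$ as a set of requirements, and $D(a)$ as the set of requirements met
by $a$.

\begin{lemma}[``merging'']\label{lem:merge}
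Let $p$ be a prime number or $0$, and assume $\MC(p)$. Let $(P,\preceq)$ be a nonempty
poset in which every nonempty chain has a least upper bound. Let $X$ be a set, and let
$D:P\to\mathcal P(X)$ satisfy $a\preceq b\Rightarrow D(a)\subseteq D(b)$. Suppose that:
\begin{enumerate}[\upshape(a)]
\item for every $a\in P$ and every $x\in X\setminus D(a)$, there exists $b\succeq a$
such that $x\in D(b)$;
\item there is a mapping $m$ sending each finite $G\subseteq P$ with $\#G\notin p\IZ$
to an element $m(G)\in P$, such that $m(G)\succeq a$ for every lower bound $a$ of $G$,
and $D(m(G))\supseteq\bigcap_{b\in G}D(b)$.
\end{enumerate}
Then $D(a)=X$ for some $a\in P$.
\end{lemma}

\begin{proof}
Let $\Phi$ be given by $\MC(p)$ for the set $X\cup P$. For each $a\in P$ with
$D(a)\ne X$, put
\[
S_a:=\Phi(X\setminus D(a)),\qquad
A_a:=\{b\in P: b\succeq a\text{ and }S_a\subseteq D(b)\}.
\]
Applying (a) at most $\#S_a$ times shows that $A_a\neq\varnothing$, so we may define
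$s(a):=m(\Phi(A_a))$. By (b), $s(a)\succeq a$ and $S_a\subseteq D(s(a))$. Since $S_a$
is nonempty and disjoint from $D(a)$, we get $s(a)\succ a$.

If the conclusion failed, $s$ would be defined on all of $P$. Iterating $s$ from an
element of $P$, and taking least upper bounds at limit stages, we would embed every
ordinal into $P$. This contradicts Hartogs' theorem.
\end{proof}

\section{In $\ZFA$, $\MC(p)$ implies Ingleton's statement in residue
characteristic $p$}\label{sec:ing}

\subsection{Dominated linear forms}
Let $(\IF,|.|)$ be a valued field which is \emph{ultrametric}, that is,
$|\lambda+\mu|\le\max(|\lambda|,|\mu|)$ for all $\lambda,\mu\in\IF$. The trivial
absolute value is allowed. The field is \emph{spherically complete} when the members
of any nonempty chain of balls $B(c,r):=\{\lambda\in\IF:|\lambda-c|\le r\}$, with
$r\ge0$, have a common point. A semi-norm $N$ on an $\IF$-vector space is
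\emph{ultrametric} when $N(x+y)\le\max(N(x),N(y))$ for all $x,y$.

Since $|n.1_\IF|\le1$ for every $n\in\IZ$, the set $\{n\in\IZ:|n.1_\IF|<1\}$ is a
prime ideal of $\IZ$. It is therefore $p\IZ$, where $p$ is a prime number or $0$,
called the \emph{residue characteristic} of $\IF$. Thus
\begin{equation}\label{eq:unit}
|n.1_\IF|=1\quad\text{for every } n\in\IZ\setminus p\IZ.
\end{equation}

We treat two settings together. In both, $E$ is an $\IF$-vector space, and a
\emph{form} is a linear mapping $g$ from a subspace $\dom g$ of $E$ to $\IF$.
\begin{itemize}
\item[(U)] $\IF$ is a spherically complete ultrametric valued field of residue
characteristic $p$, and $N$ is an ultrametric semi-norm on $E$. A form $g$ is
\emph{dominated} if $|g|\le N$ on $\dom g$.
\item[(R)] $\IF=\IR$, $p=0$, and $N:E\to\IR$ is sublinear. A form $g$ is
\emph{dominated} if $g\le N$ on $\dom g$.
\end{itemize}

\begin{lemma}[Hahn-Banach, Ingleton]\label{lem:step}
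If $g$ is a dominated form with domain $V$, and if $x\in E\setminus V$, then $g$ has a
dominated extension to $V+\IF x$.
\end{lemma}

\begin{proof}
We recall the usual argument, which uses no choice. The extension is
$v+\lambda x\mapsto g(v)+\lambda c$, for a suitable $c\in\IF$.

(U) By homogeneity, it suffices that $c$ belongs to $B_v:=B(g(v),N(v-x))$ for every
$v\in V$. If $N(v-x)\le N(w-x)$, then $|g(v)-g(w)|\le N(v-w)\le N(w-x)$, whence
$B_v\subseteq B_w$. So these balls form a chain, and they have a common point.

(R) By positive homogeneity, it suffices that
$g(v)-N(v-x)\le c\le N(w+x)-g(w)$ for all $v,w\in V$. Since
$g(v)+g(w)\le N(v+w)\le N(v-x)+N(w+x)$, we can take
$c:=\sup_{v\in V}\bigl(g(v)-N(v-x)\bigr)$.
\end{proof}

\subsection{Forms are merged by taking their mean}
\begin{theorem}\label{theo:ext}
In both settings, $\MC(p)$ implies that every dominated form $f$ has a dominated
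extension to $E$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:merge} to the set $P$ of dominated forms extending $f$,
ordered by extension, with $X:=E$ and $D(g):=\dom g$. The least upper bound of a
nonempty chain is its union, and (a) is Lemma~\ref{lem:step}. For (b), given a finite
$G\subseteq P$ with $n:=\#G\notin p\IZ$, put
\[
m(G)(x):=\frac1n\sum_{g\in G}g(x)\qquad\text{for } x\in\bigcap_{g\in G}\dom g.
\]
This form extends every common restriction of the members of $G$, in particular $f$.
In setting (R), it is clearly dominated. In setting (U), it is well defined and
dominated by \eqref{eq:unit}, which gives $|m(G)(x)|\le\max_{g\in G}|g(x)|\le N(x)$.
\end{proof}

\begin{corollary}[{\cite[Corollary~1]{Mo20}}]\label{cor:ing}
$\MC$ implies $\HB$. Moreover, let $\IF$ be a spherically complete ultrametric valued
field.
\begin{enumerate}
\item If $\IF$ contains $\IQ$ and $|.|$ is trivial on $\IQ$, then $\MC$ implies
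$\I_\IF$.
\item Let $p$ be prime. If $\IF$ has characteristic $p$, or if $\IF$ contains $\IQ$
and $|.|$ is equivalent on $\IQ$ to the $p$-adic absolute value, then $\MC(p)$ implies
$\I_\IF$.
\end{enumerate}
\end{corollary}

\begin{proof}
Setting (R) gives $\HB$. In (1) the residue characteristic is $0$. In (2) it is $p$,
because $|p.1_\IF|<1$.
\end{proof}

\begin{remark}
The same proof contains the ``finite linear extender'' of \cite[Theorem~1]{Mo20}. This
is a mapping which sends each dominated form $g$ with $\dom g\ne E$ to a dominated
proper extension $g'$ such that $\dom g'/\dom g$ is finite-dimensional. Take for $f$
the null form on $\{0\}$ and, with the notation of the proof of Lemma~\ref{lem:merge},
let $g'$ be the restriction of $s(g)$ to the span of $\dom g\cup S_g$. (For a real
semi-norm $N$, the conditions $g\le N$ and $|g|\le N$ are equivalent.)
\end{remark}

\section{In $\ZFA$, $\MC$ implies the existence of extreme points}\label{sec:km}

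\subsection{Extremal subsets of a compact convex set}
Let $K$ be a nonempty compact convex subset of a real Hausdorff locally convex space
$E$. Local convexity is used only through the following fact.
\begin{itemize}
\item[$(*)$] If $Y\subseteq E$ is closed and $0\notin Y$, then some continuous
semi-norm $q$ on $E$ satisfies $q\ge1$ on $Y$.
\end{itemize}
Indeed, take the gauge of a symmetric convex open neighbourhood of $0$ disjoint
from $Y$.

A point of $K$ is \emph{extreme} if it is not the midpoint of two distinct points of
$K$. Call a subset $F$ of $K$ \emph{extremal} if it is nonempty and closed, and if
\[
\forall u,v\in K\quad\Bigl(\frac{u+v}2\in F\ \Rightarrow\ u,v\in F\Bigr).
\]
We do not require $F$ to be convex. By the definition, $K$ is extremal, and so is the
union of a nonempty finite set of extremal sets. The intersection of a nonempty chain
of extremal sets is nonempty by compactness, hence it is extremal too.

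\begin{lemma}\label{lem:max}
If $F$ is extremal and $\varphi:E\to\IR$ is continuous and convex, then
$F_\varphi:=\{y\in F:\varphi(y)=\max_F\varphi\}$ is extremal.
\end{lemma}

\begin{proof}
Since $F$ is compact, $M:=\max_F\varphi$ exists, and $F_\varphi$ is nonempty and
closed. Let $u,v\in K$ have their midpoint in $F_\varphi$. Then $u,v\in F$, so
$\varphi(u)\le M$ and $\varphi(v)\le M$, while $\varphi(u)+\varphi(v)\ge2M$ by
convexity. Hence $u,v\in F_\varphi$.
\end{proof}

\subsection{Extremal sets are merged by taking their union}
\begin{theorem}\label{theo:km}
$\MC$ implies that every extremal subset $F_0$ of $K$ contains an extreme point of
$K$. In particular, $\MC$ implies $\KM$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:merge}, with $p=0$, to the set $P$ of extremal subsets of $K$
included in $F_0$, ordered by reverse inclusion. Let $X$ be the set of non-extreme
points of $K$, and let $D(F):=X\setminus F$. The least upper bound of a nonempty chain
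is its intersection, and (b) holds with $m(G):=\bigcup G$.

To check (a), let $F\in P$ and $x\in X\cap F$. Since $x$ is the midpoint of two
distinct points of $K$, the extremal set $F$ contains a point $u\ne x$. By $(*)$,
there is a continuous semi-norm $q$ with $q(u-x)\ge1$. Put $\varphi(y):=q(y-x)$. Then
$F_\varphi$ is an extremal set included in $F$ by Lemma~\ref{lem:max}, and
$x\notin F_\varphi$ because $\varphi(x)=0<\varphi(u)$.

Therefore some $F\in P$ is disjoint from $X$. This set is nonempty, and all its points
are extreme.
\end{proof}

\begin{corollary}[{\cite[Corollary~2]{Mo20}}]
$\MC$ implies that $K$ equals the closed convex hull $C$ of its extreme points.
\end{corollary}

\begin{proof}
We have $C\subseteq K$, and $C\neq\varnothing$ by Theorem~\ref{theo:km}. Suppose that
$z\in K\setminus C$, and let $q$ be given by $(*)$ for $Y:=z-C$. The function
$\varphi(y):=\inf_{c\in C}q(y-c)$ is continuous and convex, it vanishes on $C$, and
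$\varphi(z)\ge1$. So the extremal set $K_\varphi$ is disjoint from $C$, which
contradicts Theorem~\ref{theo:km}.
\end{proof}

\begin{corollary}[\cite{Mo20}]\label{cor:indep}
If $\ZFA$ is consistent, then $\AC$ cannot be derived in $\ZFA$ from the conjunction
of $\HB$, $\KM$ and ``$\I_\IF$ for every spherically complete ultrametric valued field
$\IF$''.
\end{corollary}

\begin{proof}
In Levy's model, $\AC$ fails and $\MC(p)$ holds for every prime $p$, hence also for
$p=0$. By Theorems~\ref{theo:ext} and~\ref{theo:km}, this model satisfies the
conjunction.
\end{proof}

\end{document}
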